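\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\Box$\par\vskip 4mm}
\allowdisplaybreaks

\begin{document}
\title{Nonexistence of pure equilibria in auctions with correlated values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a first price auction with private values has a pure Bayes Nash equilibrium whenever the values have a positive continuous joint density. This is known for independent and for affiliated values, and a mixed equilibrium always exists. We show that the answer is no. For every $\varepsilon>0$ there is a symmetric polynomial density on $[0,1]^2$, with uniform marginals and everywhere within $\varepsilon$ of $1$, under which {\em no} pure equilibrium exists, monotone or not. The same density works for the all-pay auction, for every other rank-and-bid based auction, and for every tie-breaking rule.

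The failure is stable: it holds on a $C^2$-open set of densities. Such densities approach the uniform one in every H\"older norm of exponent below one, which is impossible in the $C^1$ norm. For the first price auction we also give examples with any number of bidders.

The proof is built on the equal-bid function, which Wang and Tang introduced to compute optimal commitments. In a pure equilibrium this function is injective. We design a correlation under which it must fold over itself.
\end{abstract}

\section{Introduction}

The theory of the first price auction is mostly a theory of bid functions. When two bidders have independent uniform values, each bids half of his value~\cite{vickrey}. Bidders may have to randomize when value distributions have atoms, but once values have a density one expects the randomness in the values to be enough. First-order conditions, differential equations for inverse bids and the recovery of values from bids are all usually stated for pure strategies.

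For correlated values this expectation has been confirmed only under additional assumptions. The basic question has remained open: {\em if private values have a positive and continuous joint density, does the first price auction have an equilibrium in pure, possibly non-monotone, strategies?}

\subsection{Pure equilibria and related work}

Monotone pure equilibria exist when values are independent or affiliated. This was established in increasing generality by Milgrom and Weber~\cite{mw82}, Lebrun~\cite{lebrun}, Maskin and Riley~\cite{mr}, Athey~\cite{athey}, and Reny and Zamir~\cite{rz}. Affiliation is a restrictive condition~\cite{dc07}. Without it, Jackson and Swinkels~\cite{js} prove that mixed equilibria exist, and Govindan and Wilson~\cite{gw1,gw2} give proofs for first price and all-pay auctions with any positive continuous density on a cube. De Castro~\cite{dc12} obtains pure equilibria under a richness condition, which says roughly that a bidder's belief does not determine his value. See~\cite{dck} for a survey.

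On the negative side, it is known that {\em monotone} equilibria can fail to exist without affiliation~\cite{js,dc07}. This leaves room for non-monotone pure equilibria. With finitely many types, equilibria are often mixed and the bids of different types can overlap~\cite{rt}. With discrete values and bids, deciding whether a pure equilibrium exists is NP-hard~\cite{fghk} and finding an approximate mixed one is PPAD-complete~\cite{cccps}. These finite models have atoms, so they do not address our question.

Outside auctions, Radner and Rosenthal~\cite{rr} and Khan, Rath and Sun~\cite{krs} give Bayesian games with atomless types and no pure equilibrium. The latter example is the closest to ours, and the final obstruction is the same: one type would have to supply several actions. Their payoff functions are designed for this purpose. In an auction the payoffs are given and only the prior can be chosen.

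Our method comes from Wang and Tang~\cite{wt}, who study a leader that commits to a strategy against a follower with an independent value. They sort the leader's strategy and describe the interaction by the {\em equal-bid function}, which sends a type of one bidder to the type of the other that submits the same bid. They recover this function from the slope of an envelope of equal-utility curves. We apply the same representation to equilibria with correlated values.

\subsection{Our contributions}

We answer the question in the negative (Theorem~\ref{thm:main}). For every $\varepsilon>0$ there is a symmetric polynomial density $f$ on $[0,1]^2$ with uniform marginals and $|f-1|<\varepsilon$, such that no rank-and-bid based auction has a pure equilibrium under $f$. This covers first price and all-pay auctions and all tie-breaking rules. Strategies are only required to be measurable. They need not be symmetric, monotone or continuous.

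The example involves no coincidence among parameters, since every density close enough to $f$ in the $C^2$ norm has the same property. Its gradient is bounded by a constant that does not depend on $\varepsilon$. This constant cannot be made arbitrarily small (Theorem~\ref{thm:c1}). For the first price auction, nonexistence extends to any number of bidders (Theorem~\ref{thm:n}), with a density in which only two of the values are correlated.

The economic reason is the following. There is a small group of {\em special} high types who are slightly more likely to meet the {\em ordinary} types just below them than to meet each other. In equilibrium the two groups cannot separate, so the special types must cover nearly all of a range of ordinary bids. Their beliefs, however, rank the bids in this range in an oscillating way. Each special type is then the natural user of several distant bids, and the range can be covered only if he randomizes among them.

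The result concerns exact equilibria. The special types have small probability, and bidding half of one's value remains an approximate equilibrium of the first price auction. We make no attempt to optimize constants.

\section{The settings}

One item is sold to two bidders $A$ and $B$. Their private values $(x,y)$ have a continuous and strictly positive density $f$ on $[0,1]^2$. Bids are nonnegative reals. We use the following class of auctions~\cite{ch,wt}.

\begin{definition}
{\em Rank-and-bid based auctions.}
\begin{itemize}
\item The highest bidder wins. In a tie the item goes to one of the tied bidders according to any measurable rule, which may be random and may depend on the values.
\item A bidder who bids $b$ pays $p^p(b)$, and pays $p^w(b)$ in addition if he wins. Both functions are continuous, nondecreasing and zero at $0$. Their sum is strictly increasing and unbounded.
\end{itemize}
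\end{definition}

The first price auction has $p^w(b)=b$ and $p^p=0$. The all-pay auction has $p^p(b)=b$ and $p^w=0$. By relabeling bids we may assume that $p^p(b)+p^w(b)=b$. Both functions are then $1$-Lipschitz.

\begin{definition}
A {\em pure equilibrium} is a pair of Borel functions $\beta_A,\beta_B$ from types to bids such that, for almost every type, the prescribed bid maximizes his expected payoff.
\end{definition}

Mixed equilibria are defined in the same way, with a distribution of bids for each type. We write $v(s)$ for the value of type $s$, and we drop the name of the bidder when it is clear.

\begin{definition}
$W(b|s)$ is the probability, given type $s$, that the opposing bid is at most $b$. The utility of bid $b$ when ties are won is
\[
U(s,b)=(v(s)-p^w(b))\,W(b|s)-p^p(b).
\]
\end{definition}

For $b<b'$ we have
\begin{equation}\label{eq:diff}
U(s,b')-U(s,b)=(v(s)-p^w(b'))\,\big(W(b'|s)-W(b|s)\big)-R(s),
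\end{equation}
where $R(s)=(p^w(b')-p^w(b))W(b|s)+p^p(b')-p^p(b)$ is the cost of raising the bid. Note that
\[
(b'-b)\,W(b|s)\le R(s)\le b'-b .
\]

The first lemma lets us work with $U$ whatever the tie-breaking rule is. Proofs not given in the text are in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:basic}
In any equilibrium, pure or mixed, every positive bid wins with positive probability. Every best response $b$ of a type $s$ satisfies $b\le v(s)$ and maximizes $U(s,\cdot)$, and his payoff is $U(s,b)$. If $v(s)>p^w(b)$, he wins with probability exactly $W(b|s)$.
\end{lemma}

\section{Approach Sketch}

\subsection{Difficulties of the problem}

We have to exclude every pair of measurable strategies. Without monotonicity there are no inverse bid functions and no differential equation to analyze. Estimates of bid distributions are not enough either, because pure strategies can approximate mixed ones~\cite{mw85}. Some step of the proof must use exact optimality, between types that are arbitrarily close.

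\subsection{Key idea: an equal-bid function cannot fold}

The obstruction is already visible in a one-player version of the example in~\cite{krs}.

\begin{example}
A player with type $s$ uniform on $[0,1]$ picks $z\in[-1,1]$ and earns $s|z|-z^2/2$. His best actions are $s$ and $-s$. By tossing a coin he makes $z$ uniform on $[-1,1]$. A pure best response uses only one action from each pair $\{z,-z\}$, so it covers only half of the interval.
\end{example}

To find this situation inside an auction, we label a bid by the ordinary type $t$ of $B$ who submits it. Let $g(t)$ be a special type of $A$ who submits the same bid. If $A$ uses a pure strategy, different bids come from different types, so $g$ is injective. We show that this is impossible.

\subsection{Step one: to sort the ordinary types}

We perturb the uniform density, mainly near the corner $(1,1)$. The perturbation keeps the high ordinary types sorted against any opposing strategy. They play the role of the sorted leader in~\cite{wt}.

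\subsection{Step two: to make the domain of $g$ large}

Passing an ordinary opponent is worth more to a special type than to an ordinary type. For a special opponent the comparison is reversed. We deduce that a fixed measure of ordinary types submit {\em exactly} the same bids as special opponents.

\subsection{Step three: to count the slopes of the envelope}

The equilibrium utility of the special types is an upper envelope of nearly linear functions. After a small correction its slope is strictly increasing, so the slope identifies the type. The prior makes the slope at $g(t)$ follow an oscillating function $\Phi(t)$. If $g$ is injective, the variation of $\Phi$ on the domain of $g$ cannot exceed the length of its range, up to a small error. We choose $\Phi$ to violate this bound.

\section{Build the prior and sort the strategies}

\subsection{Build $f$}

Let $0<\delta\le10^{-4}$ and $\eta=\delta/M$, where $M\ge1$ is a sufficiently large absolute constant. Constants in $O(\cdot)$ do not depend on $\delta$, $M$, the auction or the equilibrium. Thus $O(\eta)$ is as small a multiple of $\delta$ as we wish. We write $|\cdot|$ for the Lebesgue measure of a set and $\|\cdot\|$ for the supremum norm.

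We name a type by its {\em depth} $s\in[0,1/\eta]$, where $v(s)=1-\eta s$. Put $\rho=10^{-5}$. A type is {\em special} if $s\le1$ and {\em ordinary} if $s\ge1+\rho$. Let $k(s,t)$ be the conditional density of the opponent's value at $1-\eta t$, given that one's own value is $1-\eta s$. So a set $X$ of opposing depths has conditional probability $\eta\int_Xk(s,t)\,dt$.

Fix a smooth function $\Phi\not\equiv0$, compactly supported in $(1+\rho,2)$, such that $\|\Phi'\|,\|\Phi''\|\le 1/10$ and
\begin{equation}\label{eq:phi}
\int_E|\Phi'(t)|\,dt\ \ge\ 3\|\Phi\|\qquad\text{for every Borel set $E\subseteq[1,2]$ with $|E|\ge 1/200$.}
\end{equation}
For instance, take $\Phi(t)=\omega^{-3}\chi(t)\sin\omega t$, where $\chi$ is a smooth cutoff with values in $[0,1]$ that equals $1$ on $[1.001,1.999]$. For large $\omega$, the inequality $|\cos\omega t|<10^{-3}$ holds on a part of $[1,2]$ of measure below $10^{-3}$. The integral in (\ref{eq:phi}) is then at least $2\cdot10^{-6}\omega^{-2}$, while $\|\Phi\|\le\omega^{-3}$.

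\begin{definition}\label{def:adm}
A positive $C^2$ density is {\em admissible} if the function $k$ of each bidder satisfies the following.
\begin{enumerate}
\item[(K1)] $|k(s,t)-1|<5\delta$ everywhere, and $\int_0^{1/\eta}|k(s,t)-1|\,dt<100\delta$ for all $s$.
\item[(K2)] If $s$ is ordinary, then $\partial_sk(s,t)<100\delta\eta$ for all $t$. If $s$ is special and $s'\in[3,4]$, then $k(s,t)>k(s',t)-100\delta\eta$ for all $t$.
\item[(K3)] Let $s$ be special. If $s',t\in[1+\rho,6]$, then $k(s,t)-k(s',t)>\delta/2$. If $s'\in[1+\rho,2]$ and $t$ is special, then $k(s',t)-k(s,t)>\delta/2$.
\item[(K4)] If $s$ is special, then $|\partial_sk(s,t)-\delta\Phi'(t)|<\eta^2$ and $|\partial_s^2k(s,t)|<\eta^2$ for all $t$.
\end{enumerate}
\end{definition}

Conditions (K2), (K3) and (K4) drive steps one, two and three respectively. To meet them, fix two smooth nonincreasing functions $j$ and $h$ on $[0,\infty)$. Let $j=1$ on $[0,1]$ and $j=0$ on $[1+\rho,\infty)$. Let $h(t)=5-t$ on $[0,2]$, $h=1$ on $[3,6]$ and $h=0$ on $[8,\infty)$, with $|h'|\le3$. Define
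\[
c(s,t)=2j(s)j(t)+j(s)\big[(1-j(t))h(t)+s\Phi'(t)\big]+j(t)\big[(1-j(s))h(s)+t\Phi'(s)\big].
\]
With $c_1(s)=\int_0^\infty c(s,t)\,dt$ and $c_2=\int_0^\infty c_1(s)\,ds$, put
\begin{equation}\label{eq:f}
f_0(1-\eta s,1-\eta t)=1+\delta\big[c(s,t)-\eta c_1(s)-\eta c_1(t)+\eta^2c_2\big].
\end{equation}

\begin{lemma}\label{lem:prior}
The function $f_0$ is an admissible density, and the admissible densities are open among all densities in the $C^2$ norm. They include a symmetric polynomial $f$ with uniform marginals, $\|f-1\|<5\delta$ and $\|\nabla f\|=O(M)$.
\end{lemma}

\subsection{Sort $\beta_A$ and $\beta_B$}

From now until Theorem~\ref{thm:main} is proved, we suppose that $f$ is admissible and that $(\beta_A,\beta_B)$ is a pure equilibrium. For each bidder we discard a Borel null set of types, so that every remaining type has positive value and best responds. The word ``type'' refers to a remaining type.

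\begin{lemma}\label{lem:reg}
(1) Neither bid distribution has an atom at a positive bid, and at most one has an atom at $0$.

(2) Both have support $[0,\bar b]$, where $0<\bar b\le0.95$.

(3) Every type $s\le6$ has $W(\beta(s)|s)\ge1/25$.
\end{lemma}

\begin{lemma}\label{lem:sort}
Let $s<s'$ be types of the same bidder. Then $\beta(s)\ge\beta(s')$ in each of the following cases: (1) $s$ is ordinary and $s\le6$; (2) $s$ is special and $s'\in[3,4]$.
\end{lemma}

\section{Injective mapping from ordinary to special types}

For a set $I$ of bids, let $\mu_i(I)=|\{s:\beta_i(s)\in I\}|$. Put $\gamma=1-p^w(\bar b)\ge1/20$. We first describe the highest bids.

\begin{lemma}\label{lem:zone}
There is an interval $Z=(b_*,\bar b]$, with $0<b_*<\bar b$, that has the following properties.

(1) Every type that bids in $Z$ has depth at most $6$. All special types, and all ordinary types of depth at most $3.5$, bid in $Z$.

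(2) For every interval $I\subseteq Z$, the numbers $\mu_A(I)$ and $\mu_B(I)$ are within a factor $1.02$ of each other, and $|I|=O(\eta)\mu_B(I)$. For $b\in Z$ and $s\le6$, we have $W(b|s)=1-O(\eta)$ and $v(s)-p^w(b)=\gamma+O(\eta)$.

(3) Suppose types $s,s'$ of one bidder bid $b<b'$ respectively, both in $Z$. Let $i$ be the opponent and $I=(b,b']$. Then
\[
\int_{\beta_i(t)\in I}\big(k(s,t)-k(s',t)\big)\,dt\le O(\eta)\,\mu_i(I).
\]
\end{lemma}

\begin{proof}
Choose $s_*\in[5,6]$ that is a type of both bidders, and let $b_*=\max_i\beta_i(s_*)$. By Lemma~\ref{lem:sort}, all deeper types bid at most $b_*$. The bidders do not both have an atom at $0$, so $b_*>0$. For the bidder $i$ who attains the maximum, all types in $[1+\rho,s_*]$ bid at least $b_*$. There is no atom at $b_*$, so $\mu_i(Z)\ge4-\rho$. In particular $b_*<\bar b$.

For $b\ge b_*$ we have $W(b|s)\ge1-7\eta$, so $R(s)=(1+O(\eta))(b'-b)$ in (\ref{eq:diff}). A type that bids $b'\in Z$ weakly prefers it to $b_*$, which gives $b'-b_*=O(\eta)$. Hence $|Z|=O(\eta)$, and the last sentence of (2) follows.

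For $I=(b,b']\subseteq Z$, let $\Gamma(s,I)$ be the integral of $k(s,t)$ over the opposing types $t$ that bid in $I$, and let $\ell(I)=|I|/(\gamma\eta)$. For $s\le6$, equation (\ref{eq:diff}) becomes
\begin{equation}\label{eq:local}
U(s,b')-U(s,b)=\gamma\eta\big[(1+O(\eta))\Gamma(s,I)-(1+O(\eta))\ell(I)\big].
\end{equation}
Therefore
\begin{equation}\label{eq:updown}
\Gamma(s,I)\le(1+O(\eta))\ell(I)\ \text{ if $s$ bids $b$},\qquad
\Gamma(s,I)\ge(1-O(\eta))\ell(I)\ \text{ if $s$ bids $b'$}.
\end{equation}
The bids of each bidder are dense in $Z$ and have no atoms there. So (K1) and (\ref{eq:updown}) give
\[
(1-6\delta)\ell(I)\le\mu_i(I)\le(1+6\delta)\ell(I)
\]
for both bidders and all intervals $I\subseteq Z$. This proves (2). Subtracting the two inequalities in (\ref{eq:updown}) proves (3).

Finally, $\mu_i(Z)\ge(4-\rho)/1.02>3.5$ for both bidders. If an ordinary type of depth at most $3.5$ bid at most $b_*$, all deeper types would do so too, and we would have $\mu_i(Z)\le3.5$. So these ordinary types bid in $Z$. The special types do as well, by Lemma~\ref{lem:sort}(2).
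\end{proof}

The next lemma says that neither group can lie above the other unless suitable opponents bid in between.

\begin{lemma}\label{lem:mix}
Take $s,s',i,I$ as in Lemma~\ref{lem:zone}(3).

(1) If $s$ is special and $s'$ is ordinary, at least a $1/22$ fraction of $\mu_i(I)$ comes from types that are not ordinary.

(2) If $s\le2$ is ordinary and $s'$ is special, at least a $1/22$ fraction of $\mu_i(I)$ comes from types that are not special.
\end{lemma}

\begin{proof}
Let $\theta$ be the fraction in question. On these types the integrand in Lemma~\ref{lem:zone}(3) is at least $-10\delta$, by (K1). On the other types it is at least $\delta/2$, by (K3). Hence $(1-\theta)\delta/2-10\delta\theta\le O(\eta)$, that is, $\theta\ge1/21-O(1/M)$.
\end{proof}

By Lusin's theorem, each bidder $i$ has a compact set $S_i$ of special types, with $|S_i|\ge1-\rho$, on which $\beta_i$ is continuous. The set $K_i=\beta_i(S_i)$ is a compact subset of $Z$. Admissibility treats the two bidders alike, so we may assume that
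\[
b_0:=\min K_A\le\min K_B .
\]

\begin{definition}
Let $E$ be the set of types $t\in[1+\rho,1.01]$ of $B$ with $\beta_B(t)\in K_A$. The {\em equal-bid function} $g:E\to S_A$ is
\[
g(t)=\min\{s\in S_A:\beta_A(s)=\beta_B(t)\}.
\]
\end{definition}

\begin{theorem}\label{thm:g}
The function $g$ is Borel and injective, and $|E|\ge1/200$.
\end{theorem}

\begin{proof}
The map $b\mapsto\min\{s\in S_A:\beta_A(s)=b\}$ is lower semicontinuous on $K_A$, so $g$ is Borel. By Lemma~\ref{lem:sort} and the absence of atoms, $\beta_B$ is strictly decreasing on the types in $[1+\rho,2]$. Since $\beta_A\circ g=\beta_B$, the function $g$ is injective. We bound $|E|$ in two steps.

(1) {\em Every ordinary type $t\le1.01$ of $B$ bids at least $b_0$.}

Suppose she bids $d<b_0$, and let $I=(d,\max K_B]$. No deeper type bids above $d$. So $\mu_B((d,\bar b])\le1.01$, and hence $\mu_A((d,\bar b])\le1.0302$. All of $S_A$ bids above $d$. The non-special types of $A$ that bid in $I$ therefore have measure at most $0.031$. On the other hand $K_B\subseteq I$, so $\mu_A(I)\ge(1-\rho)/1.02\ge0.98$. Since $0.031/0.98<1/22$, this contradicts Lemma~\ref{lem:mix}(2).

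(2) {\em The ordinary types of $B$ that bid in $[b_0,\bar b]\setminus K_A$ have measure at most $192\rho$.}

Call a type of bidder $i$ {\em stray} if it is neither ordinary nor in $S_i$. The stray types of the two bidders have total measure at most $4\rho$. Let $J$ be a component of $[b_0,\bar b]\setminus K_A$. Its left endpoint $a$ belongs to $K_A$. Let $\nu$ be the total measure of the stray types that bid in $J$. Let $e$ be the smallest point of $K_B$ in the closure of $J$, or the right endpoint of $J$ if there is no such point.

First consider $(a,e)$. Every non-ordinary type that bids here is stray. If an ordinary type of $A$ bids $d\in(a,e)$, then Lemma~\ref{lem:mix}(1) gives $\mu_B((a,d])\le22\nu$, and so $\mu_A((a,d])\le23\nu$. Taking the supremum over such $d$, the ordinary types of $A$ contribute at most $23\nu$ to $\mu_A((a,e))$. Thus $\mu_A((a,e))\le24\nu$ and $\mu_B((a,e))\le25\nu$.

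Next suppose that an ordinary type of $B$ bids $d\in J$ with $d>e$. Then $e\in K_B$, and every non-ordinary type of $A$ that bids in $(e,d]$ is stray. Lemma~\ref{lem:mix}(1) gives $\mu_A((e,d])\le22\nu$, and so $\mu_B((e,d])\le23\nu$. Again take the supremum over $d$.

There is no atom at $e$. So the ordinary types of $B$ that bid in $J$ have measure at most $48\nu$. Summing over the countably many components proves (2).

Together, (1) and (2) give $|E|\ge0.01-193\rho\ge1/200$.
\end{proof}

\section{Fold the equal-bid function $g$}

\subsection{General rank-and-bid based auctions}

We need a standard form of the area inequality, which requires no continuity.

\begin{lemma}\label{lem:area}
Let $E\subset\mathbb R$ be a bounded Borel set, and let $P$ be an injective Borel map from $E$ into an interval of length $L$. Let $w:E\to[0,\infty)$ be Borel. Suppose that for almost every $t\in E$,
\[
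\liminf_{t'\to t,\ t'\in E}\frac{|P(t')-P(t)|}{|t'-t|}\ge w(t).
\]
Then $\int_Ew\le L$.
\end{lemma}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $\varepsilon>0$ there is a positive symmetric polynomial density $f$ on $[0,1]^2$, with uniform marginals, $\|f-1\|<\varepsilon$ and $\|\nabla f\|\le C$, under which no rank-and-bid based auction has a pure equilibrium. The same conclusion holds for every density in a $C^2$-neighborhood of $f$.
\end{theorem}

\begin{proof}
Take $\delta=\min(\varepsilon/5,10^{-4})$. By Lemma~\ref{lem:prior}, it suffices to derive a contradiction from the pure equilibrium $(\beta_A,\beta_B)$ studied above.

(1) {\em The slope of the envelope identifies the type.}

For $s\in[0,1]$ and $b\in[0,\bar b]$, let $u(s,b)=U(s,b)/\eta$ be the rescaled utility of $A$. Then
\begin{equation}\label{eq:us}
\partial_su(s,b)=-W(b|s)+(v(s)-p^w(b))\,Y(s,b),\qquad
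Y(s,b)=\int_{\beta_B(\tau)\le b}\partial_sk(s,\tau)\,d\tau .
\end{equation}
By (K4), $|Y|\le1$ and $|\partial_sY|\le\eta$. Since $\partial_sW=\eta Y$, we get $|\partial_s^2u|\le3\eta$.

The envelope $\sup_bu(s,b)+\frac32\eta s^2$ is therefore convex. For $s\in S_A$ put $q(s)=\partial_su(s,\beta_A(s))$, the partial derivative evaluated at the equilibrium bid. This bid attains the supremum, so $q(s)+3\eta s$ is a subgradient of the envelope, and it is nondecreasing on $S_A$. Hence $Q(s)=q(s)+9\eta s$ is strictly increasing on $S_A$, and
\begin{equation}\label{eq:Q}
|Q(s)-Q(s')|\ge|q(s)-q(s')|+3\eta|s-s'| .
\end{equation}
By Theorem~\ref{thm:g}, the map $P=Q\circ g$ is Borel and injective on $E$.

(2) {\em The range of $P$ is short.}

The function $\Phi'$ is supported in $(1+\rho,2)$, where $\beta_B$ is strictly decreasing. So for $t\in E$, condition (K4) gives
\[
Y(s,\beta_B(t))=\delta\int_t^2\Phi'(\tau)\,d\tau+O(\eta)=-\delta\Phi(t)+O(\eta).
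\]
By (\ref{eq:us}) and Lemma~\ref{lem:zone}(2), $P(t)=-1-\gamma\delta\Phi(t)+O(\eta)$. Thus $P$ takes values in an interval of length $2\gamma\delta\|\Phi\|+O(\eta)$.

(3) {\em $P$ moves as fast as $\gamma\delta\Phi$.}

Take $t<t'$ in $E$. Put $s=g(t)$, $s'=g(t')$, $b=\beta_B(t)$ and $b'=\beta_B(t')$, so that $b'<b$. Let $I=(b',b]$, and note that $t'-t\le\mu_B(I)$. By (\ref{eq:Q}) and the bound on $\partial_s^2u$,
\[
|\partial_su(s,b)-\partial_su(s,b')|\le|q(s)-q(s')|+3\eta|s-s'|\le|P(t)-P(t')| .
\]
We estimate the left side by (\ref{eq:us}). Between $b'$ and $b$, both $W(\cdot|s)$ and $p^w$ change by $O(\eta)\mu_B(I)$, the latter by Lemma~\ref{lem:zone}(2). By (K4),
\[
Y(s,b)-Y(s,b')=\delta\big(\Phi(t')-\Phi(t)\big)+O(\eta^2)\mu_B(I).
\]
Define $m(t)=\mu_B((\beta_B(t),\bar b])$, so that $\mu_B(I)=m(t')-m(t)$. We obtain
\[
|P(t')-P(t)|\ge\gamma\delta\,|\Phi(t')-\Phi(t)|-C_0\eta\,|m(t')-m(t)|
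\]
for an absolute constant $C_0$.

The function $m$ extends to a nondecreasing function on $[1+\rho,2]$ with values in $[0,6]$. So it is differentiable almost everywhere, and $\int m'\le6$. Apply Lemma~\ref{lem:area} with $w=\max(\gamma\delta|\Phi'|-C_0\eta m',0)$. Together with (2), it gives
\[
\gamma\delta\int_E|\Phi'|\le2\gamma\delta\|\Phi\|+O(\eta).
\]
Since $|E|\ge1/200$, the left side is at least $3\gamma\delta\|\Phi\|$ by (\ref{eq:phi}). As $\gamma\ge1/20$, we conclude that $\|\Phi\|=O(1/M)$. This is false for large $M$, because $\Phi$ is a fixed nonzero function.
\end{proof}

\subsection{First price and all-pay auctions}

If private values have a positive continuous density on a cube, then the first price auction and the all-pay auction have mixed equilibria under uniform tie-breaking~\cite{js,gw1,gw2}. An equilibrium in which almost every type uses a single bid is pure. This gives the following.

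\begin{corollary}
Under the densities of Theorem~\ref{thm:main}, the first price and all-pay auctions with uniform tie-breaking have equilibria, and in every one of them a set of types of positive probability randomizes.
\end{corollary}

Additional competitors do not restore a pure equilibrium. The proof is in Appendix~\ref{app:n}.

\begin{theorem}\label{thm:n}
For every $n\ge2$ and $\varepsilon>0$ there is a positive polynomial density on $[0,1]^n$, with uniform marginals and everywhere within $\varepsilon$ of $1$, under which the first price auction has no pure equilibrium for any tie-breaking rule.
\end{theorem}

\subsection{How small the perturbation can be}

In Theorem~\ref{thm:main}, the $\alpha$-H\"older norm of $f-1$ is $O(\varepsilon^{1-\alpha})$. It tends to zero for every $\alpha<1$. A routine single-crossing argument shows that the $C^1$ norm cannot tend to zero.

\begin{theorem}\label{thm:c1}
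Let $f$ be a positive $C^1$ density on $[0,1]^2$ with $|\partial_x\ln f|\le1/5$ and $|\partial_y\ln f|\le1/5$. Then every equilibrium of a rank-and-bid based auction is pure and monotone outside a null set of types.
\end{theorem}

\begin{proof}
Suppose types $s,s'$ of one bidder have $\Delta=v(s)-v(s')>0$ and have best responses $b<b'$ respectively. Their conditional densities are within a factor $e^{2\Delta/5}$ of each other. Write $D(s)=W(b'|s)-W(b|s)$. By (\ref{eq:diff}),
\[
(v(s)-p^w(b'))D(s)\le R(s),\qquad R(s')\le(v(s')-p^w(b'))D(s').
\]
Also $0\le v(s')-p^w(b')\le(1-\Delta)(v(s)-p^w(b'))$. Combining these gives $R(s)\le e^{4\Delta/5}(1-\Delta)R(s)$, so $R(s)=0$. Then $W(b|s)=D(s)=0$. Hence the positive bid $b'$ never wins, contrary to Lemma~\ref{lem:basic}.

The sets of best responses are therefore ordered by value. All but countably many of them contain at most one bid.
\end{proof}

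\appendix
\section{Appendix: Omitted Proofs}\label{app:proofs}

\noindent Proof of \textbf{Lemma~\ref{lem:basic}}.

A bid $b$ that wins with probability $\pi$ earns $(v-b)\pi-p^p(b)(1-\pi)$. This is negative if $b>v$ and $\pi>0$, whereas bidding $0$ earns at least $0$.

Suppose some bidder bids at least $a>0$ almost surely. With positive probability all values are below $a$, and then the winner has bid more than his value. This is impossible in equilibrium. So every bidder bids below any given $b>0$ with positive probability. As $f$ is positive, the bid $b$ wins with positive probability for every type. Hence no best response exceeds the value.

As $b'$ decreases to $b$, the payoff of $b'$ tends to $U(s,b)$. So the best payoff of type $s$ is at least $\sup_bU(s,b)$. At a best response $b$ we have $v(s)\ge p^w(b)$ and $\pi\le W(b|s)$, so the payoff is at most $U(s,b)$. Equality must hold, which proves the remaining claims. $\Box$

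\bigskip\noindent Proof of \textbf{Lemma~\ref{lem:prior}}.

The function $c$ is smooth, symmetric and supported in $[0,8]^2$. Apart from the terms with $\Phi'$, it is a combination of numbers in $[0,4]$ with nonnegative weights of sum at most one. At most one of the terms with $\Phi'$ is nonzero at any point. So $|c|\le4.2$, $|c_1|\le34$ and $|c_2|\le272$.

The bracket in (\ref{eq:f}) integrates to zero in each variable over $[0,1/\eta]$. Thus $f_0$ has uniform marginals, and $k(s,t)$ is the right side of (\ref{eq:f}). The bounds above give (K1), and in particular $f_0>0$.

For the other conditions, note that
\[
c(s,t)=\begin{cases}
2j(t)+(1-j(t))h(t)+s\Phi'(t)&\text{if $s$ is special},\\
j(t)\big(h(s)+t\Phi'(s)\big)&\text{if $s$ is ordinary}.
\end{cases}
\]

(K2) For ordinary $s$ we have $\partial_sc=j(t)(h'(s)+t\Phi''(s))\le0$, because $h'=-1$ on the support of $\Phi$. Also $|c_1'(s)|\le4$, so $\partial_sk\le4\delta\eta$. For special $s$ and $s'\in[3,4]$ we have $c(s,t)\ge j(t)=c(s',t)$. So $k(s,t)\ge k(s',t)-68\delta\eta$.

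(K3) In the first case $c(s,t)\ge1$ and $c(s',t)=0$. In the second case $c(s',t)\ge2.9$ and $c(s,t)=2$. The terms with $c_1$ change these differences by at most $68\eta$.

(K4) Since $\int\Phi'=0$, the function $c_1$ is constant on $[0,1]$. So $\partial_sk=\delta\Phi'(t)$ and $\partial_s^2k=0$ for special $s$.

All conditions are strict inequalities between continuous functions on compact sets. Conditional densities depend continuously on a positive density in the $C^2$ norm. So admissibility is an open condition.

Finally, approximate $f_0$ in $C^2$ by a polynomial $F$, which we may take to be symmetric. Put
\[
f(x,y)=1+F(x,y)-\int_0^1F(x,z)\,dz-\int_0^1F(z,y)\,dz+\iint F .
\]
This is a symmetric polynomial with uniform marginals, and it tends to $f_0$ in $C^2$ as $F$ does. The gradient bound follows from $\|\nabla f_0\|=O(\delta/\eta)$. $\Box$

\bigskip\noindent Proof of \textbf{Lemma~\ref{lem:reg}}.

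Nobody overbids and $k\ge1/2$, so $W(b|s)\ge b/2$ for $b\le1$. If type $s$ bids $b>0$, then
\begin{equation}\label{eq:margin}
v(s)-p^w(b)\ge U(s,b)+p^p(b)\ge U(s,b/2)+p^p(b/2)\ge b^2/8 .
\end{equation}
If he bids $0$, then $v(s)-p^w(0)=v(s)>0$. By Lemma~\ref{lem:basic}, every type wins his ties almost surely. So the two bid distributions have no common atom.

We also record a consequence of (\ref{eq:diff}).
\begin{itemize}
\item[$(*)$] If a type bids $b>0$, the opponent bids in $(a,b]$ with positive probability for every $a\in[0,b)$.
\end{itemize}
Otherwise $W(a|s)=W(b|s)>0$, and then $U(s,a)>U(s,b)$.

(1) Suppose one bidder has an atom at $b>0$. The other has none there, so by $(*)$ she has types whose bids increase to $b$ from below. Moving to $b$ raises $W$ by an amount bounded away from zero, at a cost that tends to zero. By (\ref{eq:diff}) and (\ref{eq:margin}) this eventually raises $U$, a contradiction.

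(2) Both supports contain $0$. By $(*)$, if one bidder puts no mass on an open interval of positive bids, neither does the other. So the supports coincide. Let $\bar b$ be their largest point. It is positive by (1).

Suppose $(a,a')$ is a gap in the support, with $a'\le\bar b$ in the support. Take types whose bids tend to $a'$, and move them to $(a+a')/2$. There is no atom at $a'$, so the loss in $W$ tends to zero. The saving $R$ stays bounded away from zero. This is a contradiction, so the support is $[0,\bar b]$.

Given that both values are at most $1/2$, one of the bidders wins with probability at least $1/2$. By (K1), this bidder has a type $s'$ with $v(s')\le1/2$ and $W(b|s')\ge0.24$, where $b=\beta(s')$. For each of his types $s$ with $v(s)\ge0.9$,
\[
U(s,b)\ge U(s',b)+0.4\,W(b|s')-10\delta\ge0.05 .
\]
The payoff of type $s$ is at most $v(s)-\beta(s)$, so $\beta(s)\le0.95$. His other types bid at most $0.9$. Hence $\bar b\le0.95$.

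(3) For $s\le6$ we have $W(\beta(s)|s)\ge U(s,\beta(s))\ge U(s,\bar b)=v(s)-\bar b\ge0.04$. $\Box$

\bigskip\noindent Proof of \textbf{Lemma~\ref{lem:sort}}.

Let $\Delta=\eta(s'-s)=v(s)-v(s')$. In both cases (K2) gives
\[
k(s,t)\ge k(s',t)-100\delta\Delta\qquad\text{for all }t .
\]
Suppose $b=\beta(s)<b'=\beta(s')$, and write $D(s)=W(b'|s)-W(b|s)$. Integrating over the opponents who bid in $(b,b']$ gives $D(s)\ge(1-\Delta/50)D(s')$. Integrating over those who bid above $b$, and using Lemma~\ref{lem:reg}(3), gives
\[
W(b|s')\ge W(b|s)-100\delta\Delta\ge(1-\Delta/4)W(b|s).
\]
So $R(s')\ge(1-\Delta/4)R(s)$, and $R(s)>0$. Also $0\le v(s')-p^w(b')\le(1-\Delta)(v(s)-p^w(b'))$. Type $s'$ weakly prefers $b'$ and type $s$ weakly prefers $b$. By (\ref{eq:diff}),
\[
(1-\Delta/4)R(s)\le(v(s')-p^w(b'))D(s')\le\frac{1-\Delta}{1-\Delta/50}\,(v(s)-p^w(b'))D(s)\le\frac{1-\Delta}{1-\Delta/50}\,R(s).
\]
This contradicts $(1-\Delta/4)(1-\Delta/50)>1-\Delta$. $\Box$

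\bigskip\noindent Proof of \textbf{Lemma~\ref{lem:area}}.

By Lusin's theorem and monotone convergence, we may assume that $E$ is compact, that $P$ is continuous, that $w>0$, and that the hypothesis holds at every non-isolated point. Then $P$ is a homeomorphism onto its image.

Fix $\lambda\in(0,1)$. For integers $z$ and $r\ge1$, let $E_{z,r}$ be the set of $t\in E$ such that $\lambda^z\le w(t)<\lambda^{z-1}$ and
\[
|P(t')-P(t)|\ge\lambda^{z+1}|t'-t|\qquad\text{for all $t'\in E$ with $|t'-t|<1/r$.}
\]
These Borel sets cover $E$. Partition $E$ into countably many Borel pieces $X$, each contained in some $E_{z,r}$ and of diameter less than $1/r$. On $P(X)$ the inverse of $P$ is $\lambda^{-z-1}$-Lipschitz. So
\[
|P(X)|\ge\lambda^{z+1}|X|\ge\lambda^2\int_Xw .
\]
The sets $P(X)$ are Borel and disjoint. Summing gives $L\ge\lambda^2\int_Ew$. Now let $\lambda\to1$. $\Box$

\section{The restriction to two bidders is not necessary}\label{app:n}

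We prove Theorem~\ref{thm:n} for $n\ge3$. In this appendix constants may depend on $n$, and $\delta$ is small and $M$ is large in terms of $n$. Give $A$ and $B$ the polynomial density of Lemma~\ref{lem:prior}. Give the other bidders independent uniform values, and count all their types as ordinary.

Suppose that there is a pure equilibrium. Now $W(b|s)$ is the probability that no opposing bid exceeds $b$, and $U(s,b)=(v(s)-b)W(b|s)$. Let $G_i$ be the distribution function of the bid of $i$, and let $\bar b$ be the largest point in any of the supports. The main task is to recover Lemma~\ref{lem:zone} for $A$ and $B$.

\subsection{Regularity and sorting}

The proof of Lemma~\ref{lem:basic} applies to any number of bidders. By considering the bid $v/2$, we see that a type with value $v$ earns at least $v^n/2^{n+1}$. So his margin $v-\beta$ and his winning probability are both at least $v^n/2^{n+1}$. Hence there is a constant $\kappa>0$ such that $\gamma=1-\bar b\ge\kappa$ and all types of depth at most $6$ win with probability at least $\kappa$.

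Every type wins his ties almost surely, so no two bidders share an atom at a positive bid. An atom at $0$ requires all bidders to have one, which is excluded for the same reason. Apply $(*)$ to the highest opposing bid, and use the margin above in place of (\ref{eq:margin}). The two deviations in the proof of Lemma~\ref{lem:reg} then show that there are no atoms and that the union of the supports is $[0,\bar b]$.

For $A$ and $B$, the conditional density of all opposing values is still $k$. For the other bidders it does not depend on their type. So the proof of Lemma~\ref{lem:sort} applies to every bidder once $100\delta\le\kappa/4$.

\subsection{The highest bids}

Choose $s_*\in[5,6]$ that is a type of all bidders. Let $b_*=\max_i\beta_i(s_*)$, attained by bidder $i_*$, and let $Z=(b_*,\bar b]$. Only types of depth at most $6$ bid in $Z$, and $\mu_{i_*}(Z)\ge4-\rho$. For a type $s$ of bidder $i$ put
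\[
\Gamma(s,I)=\sum_{l\ne i}\int_{\beta_l(t)\in I}k_{il}(s,t)\,dt ,
\]
where $k_{il}=k$ if $\{i,l\}=\{A,B\}$ and $k_{il}=1$ otherwise. Given that one opponent bids in $I\subseteq Z$, another bids in $Z$ with probability $O(\eta)$. So $W$ increases by $\eta(1+O(\eta))\Gamma(s,I)$ across $I$. As before, $|Z|=O(\eta)$, and (\ref{eq:local}) and (\ref{eq:updown}) hold.

Let $\mu=\sum_l\mu_l$. For an interval $I$ with endpoints in $Z$, we obtain
\begin{align}
(\mu-\mu_i)(I)&\le(1+6\delta)\ell(I)&&\text{if its lower end is in the support of $\mu_i$},\label{eq:nup}\\
(\mu-\mu_i)(I)&\ge(1-6\delta)\ell(I)&&\text{if its upper end is in the support of $\mu_i$}.\label{eq:ndown}
\end{align}

(1) {\em The part of each support that lies in $Z$ is empty or is an interval ending at $\bar b$.}

At almost every point of $Z$, every $\mu_l$ has a derivative $\mu_l'$ with respect to $\ell$. The point lies in some support, so $\mu'>0$ by (\ref{eq:ndown}). It then lies in the support of the bidder with the largest $\mu_l'$, and (\ref{eq:ndown}) gives $(1-1/n)\mu'\ge1-6\delta$. Thus $\mu(I)>(1+6\delta)\ell(I)$ for every nondegenerate interval $I\subseteq Z$. By (\ref{eq:nup}), no gap in the support of $\mu_i$ can begin at a point of $Z$ below $\bar b$.

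(2) {\em Every ordinary type of depth at most $3.9$ bids in $Z$.}

By (1), $\bar b$ is in the support of $\mu_{i_*}$. So (\ref{eq:ndown}) and (\ref{eq:local}) show that type $s_*$ of $i_*$ earns at most $v(s_*)-\bar b+O(\delta\eta)$.

Suppose an ordinary type $s\le3.9$ of bidder $i$ bids $b\le b_*$. Then $G_i(b)\ge1-3.9\eta$ and $G_{i_*}(b)\le1-(4-\rho)\eta$. By the integral bound in (K1), the winning probability of any type differs by $O(\delta\eta)$ from the product of the opposing $G_l(b)$. Since $W(b|s)\ge\kappa$,
\[
\frac{W(b|s_*)}{W(b|s)}=(1+O(\delta\eta))\frac{G_i(b)}{G_{i_*}(b)}\ge1+0.08\eta .
\]
Type $s$ weakly prefers $b$ to $\bar b$, and $v(s_*)<v(s)$. Therefore
\[
W(b|s)\ge\frac{v(s)-\bar b}{v(s)-b}\ge\frac{v(s_*)-\bar b}{v(s_*)-b}.
\]
So type $s_*$ of $i_*$ would earn at least $(v(s_*)-\bar b)(1+0.08\eta)$ by bidding $b$. For small $\delta$ this exceeds his equilibrium payoff, a contradiction.

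By (2) and Lemma~\ref{lem:sort}(2), every bidder has $\mu_i(Z)\ge3.9-\rho$. Let $a$ be the largest left endpoint among the intervals in (1), and put $Z'=(a,\bar b]$. On $Z'$, both (\ref{eq:nup}) and (\ref{eq:ndown}) hold for all bidders. Summing them determines $\mu(I)$ up to a factor $1+O(\delta)$, and subtracting gives
\[
\mu_i(I)=(1+O(\delta))\,\ell(I)/(n-1)\qquad\text{for all $i$ and all intervals $I\subseteq Z'$.}
\]
The bidder who defines $a$ has mass at least $3.9-\rho$ in $Z'$, so every bidder has mass more than $3.5$ there. Parts (1) and (2) of Lemma~\ref{lem:zone} now follow for $Z'$ as before. Part (3) follows from (\ref{eq:updown}), because the terms of $\Gamma$ that come from the additional bidders do not depend on $s$ and cancel.

\subsection{The equal-bid function}

Given sorting, the absence of atoms and Lemma~\ref{lem:zone}, the proofs of Lemma~\ref{lem:mix} and Theorem~\ref{thm:g} are unchanged. Let $H(b)$ be the product of $G_l(b)$ over the additional bidders. Equation (\ref{eq:us}) becomes
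\[
\partial_su(s,b)=-W(b|s)+(v(s)-b)\,H(b)\,Y(s,b),
\]
and still $|\partial_s^2u|\le3\eta$. On $Z'$ we have $H=1-O(\eta)$. Across an interval $I\subseteq Z'$, both $H$ and $W$ change by $O(\eta)\mu_B(I)$. So all three steps in the proof of Theorem~\ref{thm:main} hold as stated. They give $\|\Phi\|=O(1/M)$, a contradiction. $\Box$

\end{document}
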